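\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{assertion}{Assertion (B)}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\Am{{\mathbb A}}\def\Cm{{\mathbb C}}\def\Fm{{\mathbb F}}
\def\Gm{{\mathbb G}}\def\Qm{{\mathbb Q}}\def\Rm{{\mathbb R}}
\def\Tm{{\mathbb T}}\def\Zm{{\mathbb Z}}
\def\AC{{\mathcal A}}\def\KC{{\mathcal K}}\def\OC{{\mathcal O}}
\def\mf{{\mathfrak m}}
\let\oo=\infty
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\speh}{Speh}
\DeclareMathOperator{\spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

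\title[Banal automorphic congruences]{Automorphic congruences in banal
characteristic: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Kottwitz--Harris--Taylor group of signature $(1,d-1)$ and a prime $l$
which is banal at a place $v$, Boyer states that two weights congruent modulo
$l$ carry the same weighted number of automorphic representations with a
prescribed Speh factor at $v$. We show that this is false in general, by an
example with $d=4$ and $l=7$. We prove a signed version in all cases, and we
prove the original statement when $d$ is prime, when only generic
representations occur, and when the weights are equal or, for $G$ unramified at
$l$, both $l$-restricted. The proof uses an Euler characteristic and
Schneider--Zink types in place of the geometry of the special fiber.
\end{abstract}

\maketitle
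\tableofcontents

\section{Introduction}

Since Eichler and Shimura, congruences between automorphic forms have been
sought in cohomology: if two $l$-adic local systems have the same reduction,
then the two spaces of forms meet in one cohomology group modulo $l$. For the
Kottwitz--Harris--Taylor (KHT) varieties, attached to a unitary similitude
group $G$ of signature $(1,d-1)$, two difficulties separate this remark from a
count of congruent representations.
\begin{itemize}
\item[(a)] A class modulo $l$ may come from an automorphic form on one side and
from torsion on the other.
\item[(b)] The shape of the local component at a given place $v$ has to be read
from data modulo $l$.
\end{itemize}

In \cite{B15}, Boyer avoids (a) by taking alternating sums. In \cite{B} he
addresses both points when $l$ is \emph{banal}, that is, when the cardinality
of the residue field at $v$ has order $>d$ modulo $l$. He compares, degree by
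degree, the torsion in the cohomology of the Harris--Taylor perverse sheaves,
relying on the computations of \cite{B10,B15} and on the integral theory of
\cite{B23}. We know of no other approach. The main theorem
\cite[Theorem 7.2]{B}, recalled in \S\ref{sec-cong} as Assertion (B), concerns
congruent weights $\xi,\xi'$ and congruent cuspidal representations
$\pi_v,\pi'_v$. It equates a weighted number of representations of weight $\xi$
having a factor $\speh_s(\st_t(\pi_v))$ at $v$ with the same number for
$(\xi',\pi'_v)$.

\emph{We do not prove Assertion (B) at full strength, because at that strength
it is false.} Under the hypotheses of \cite{B} we obtain the following results.
\begin{itemize}
\item A signed form of (B) always holds (Theorem \ref{thm-signed}).
\item Assertion (B) holds, in a finer form which controls every factor at $v$,
in each of these cases (Theorem \ref{thm-main}): only representations generic
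at $v$ occur, as happens for regular weights; $\xi'$ is $\xi$ twisted by a
character with trivial reduction, for instance $\xi'=\xi$; $d$ is prime; $G$ is
unramified at $l$ and both weights are $l$-restricted.
\item Assertion (B) fails for $d=4$, $l=7$ and two explicit weights, and so
does the existence statement drawn from it in \cite{B}
(Theorem \ref{thm-counter}).
\end{itemize}

The idea of the proof is that for banal $l$ the isotypic projectors of
$GL_d(\OC_v)$ are $l$-integral. Each isotypic part of the Betti cohomology then
has an Euler characteristic which depends only on the reduction of the weight.
This deals with (a). By a theorem of Schneider and Zink \cite{SZ},
multiplicities of representations of $GL_d(\OC_v)$ detect the inertial type at
$v$. This deals with (b). No integral model, Newton stratum or perverse sheaf
is used, nor any result of \cite{B,B10,B15,B23}.

The use of alternating sums is taken from \cite{B15}, and the virtual types of
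Lemma \ref{lem-theta} are those of Shotton \cite{Sh}. In the counterexample,
non tempered representations are built by the method of Clozel \cite{Cl}; the
new ingredient is the congruence of weights in Lemma \ref{lem-weights}.

\section{Inertial types for $GL_d(K)$}

Let $K/\Qm_p$ be a finite extension with residue field $\Fm_q$, and let
$l\neq p$ be a prime. We identify $\overline\Qm_l$ with $\Cm$. Put
$\KC=GL_d(\OC_K)$, and write $\KC(n)$ for the principal congruence subgroup of
level $n$, in any rank. The symbol $\times$ denotes normalized parabolic
induction. The essentially square integrable representations are the
generalized Steinberg representations $\st_t(\pi)$ with $\pi$ cuspidal. Their
products $\delta_1\times\cdots\times\delta_u$ form a basis of the Grothendieck
group of finite length representations, and every irreducible generic
representation is such a product \cite[\S\S 7, 9]{Z}.

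\begin{defin}
A \emph{type} $\omega$ is a multiset $\{\delta_1,\dots,\delta_u\}$ of
essentially square integrable representations of total degree $d$, each taken
up to unramified twist. For $\Pi$ of finite length, $n_\omega(\Pi)$ is the sum
of the coefficients in $\Pi$ of the basis elements of type $\omega$.
\end{defin}

Thus for $\Pi$ irreducible and generic, $n_\omega(\Pi)$ is $1$ if $\Pi$ has
type $\omega$, and $0$ otherwise. By the Iwasawa decomposition, the restriction
$I_\omega$ of $\delta_1\times\cdots\times\delta_u$ to $\KC$ depends only on
$\omega$. We write $\langle\kappa,\Pi\rangle=\dim\Hom_\KC(\kappa,\Pi)$.

\begin{thm}[{\cite[\S 6]{SZ}, see also \cite[\S 3]{Sh}}]
The set of types is a disjoint union of finite partially ordered sets, one for
each Bernstein component. For each $\omega$ there is an irreducible smooth
representation $\kappa_\omega$ of $\KC$ such that
$\langle\kappa_\omega,I_\omega\rangle=1$, and
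$\langle\kappa_\omega,I_{\omega'}\rangle=0$ unless $\omega'\leq\omega$.
\end{thm}

The statement in \cite{SZ} is about irreducible tempered representations; there
is one of each type.

\begin{lemma}\label{lem-theta}
For each $\omega$ there is a finite $\Zm$-linear combination $\theta_\omega$ of
irreducible smooth representations of $\KC$ such that
$n_\omega(\Pi)=\langle\theta_\omega,\Pi\rangle$ for all $\Pi$ of finite length.
\end{lemma}

\begin{proof}
The matrix $(\langle\kappa_\omega,I_{\omega'}\rangle)$ is block diagonal with
finite unitriangular blocks. Inverting it gives $\theta_\omega$ for which the
formula holds on the basis.
\end{proof}

\emph{From now on $l$ is banal}: the order of $q$ modulo $l$ is $>d$.
Equivalently, $l$ divides none of the orders of the groups $\KC/\KC(n)$. The
central idempotent $e_\kappa$ of an irreducible representation $\kappa$ of
$\KC/\KC(n)$ therefore has coefficients in $\overline\Zm_l$. The next fact is
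known, cf.\ \cite[\S 1.1]{B15}.

\begin{lemma}\label{lem-cusp}
Let $g\leq d$. Two integral irreducible cuspidal representations $\pi,\pi'$ of
$GL_g(K)$ with isomorphic reductions differ by an unramified twist.
\end{lemma}

\begin{proof}
The prime $l$ is also banal for $GL_g(K)$. As $e_\kappa$ is integral,
$\dim e_\kappa\pi$ can be computed on the reduction of $\pi$. Hence
$\langle\kappa,\pi\rangle=\langle\kappa,\pi'\rangle$ for all $\kappa$, and
$\pi,\pi'$ have the same type by Lemma \ref{lem-theta}.
\end{proof}

\section{KHT-Shimura varieties and their $\overline\Qm_l$-cohomology}

We keep the setting of \cite{B}. Let $F=F^+E$, with $F^+$ totally real and $E$
imaginary quadratic, and suppose $l$ unramified in $E$. Let $B$ be a central
division algebra of degree $d$ over $F$, with an involution of the second kind,
which at each place is split or a division algebra. Let $G/\Qm$ be the
similitude group of \cite[\S I.7]{HT}. It has signature $(1,d-1)$ at one real
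place of $F^+$ and $(0,d)$ at the others, and it is quasi-split at the primes
not split in $E$. At a prime $x=yy^c$ split in $E$ we have
$G(\Qm_x)\simeq\Qm_x^\times\times\prod_{w|y}(B_w^{op})^\times$. Let $\spl$ be
the set of such places $w$ with $x\neq l$ and $B_w$ split. We fix
\begin{itemize}
\item a place $v\in\spl$ above $p$ at which $l$ is banal, and we take $K=F_v$;
\item a sufficiently small level $I^v$ away from $v$, containing the factor
$\Zm_p^\times$, whose component $I_l$ lies in the maximal compact subgroup
$G(\Zm_l)$;
\item a finite extension $L/\Qm_l$, enlarged when needed, with ring of integers
$\OC_L$, uniformizer $\varpi_L$ and residue field $\Fm_L$;
\item a maximal ideal $\mf$, with residue field $\Fm_L$, of the unramified
Hecke algebra $\Tm^S$ over $\OC_L$, where $S$ contains $l$, $p$ and the primes
at which the level is not hyperspecial.
\end{itemize}

We have $G_{\overline\Qm_l}\simeq\Gm_m\times\prod_{\sigma\in\Phi}GL_d$, where
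$\Phi$ is the set of embeddings of $F$ extending a fixed embedding of $E$. A
\emph{weight} is an irreducible algebraic representation $\xi$ of this group.
It is given by $a_0\in\Zm$ and by representations $\xi_\sigma$ of $GL_d$ with
highest weights $a_\sigma=(a_{\sigma,1}\geq\cdots\geq a_{\sigma,d})$.

\begin{nota}
For an irreducible automorphic representation $\Pi$ of $G(\Am)$, of
multiplicity $m(\Pi)$, put
\begin{gather*}
d^i_\xi(\Pi_\oo)=\dim H^i(\mathfrak g,U_\oo;\Pi_\oo\otimes\xi^\vee),\qquad
\chi_\xi(\Pi_\oo)=\sum_i(-1)^{d-1-i}d^i_\xi(\Pi_\oo),\\
\mu(\Pi)=m(\Pi)\dim(\Pi^{\oo,v})^{I^v},
\end{gather*}
where $U_\oo\subset G(\Rm)$ is the subgroup, compact modulo the center, of
\cite[p.~92]{HT}. We call $\Pi$ \emph{$\xi$-cohomological} if some
$d^i_\xi(\Pi_\oo)$ is nonzero, and we put
$d_\xi(\Pi_\oo)=\max_i d_\xi^i(\Pi_\oo)$; this is the common nonzero value used
in \cite{B}. Let $\AC_\xi$ be the set of $\xi$-cohomological $\Pi$ with
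$\mu(\Pi)\neq0$ whose Hecke eigenvalues lift $\mf$.
\end{nota}

\begin{prop}\label{prop-bc}
Let $\Pi$ be a $\xi$-cohomological automorphic representation.
\begin{enumerate}[(i)]
\item \textup{(\cite[Theorems VI.1.1 and VI.2.1]{HT}, \cite{MW})} There are a
divisor $s$ of $d$ and a cuspidal automorphic representation $\tau$ of
$GL_{d/s}(\Am_F)$ such that $\Pi_w\simeq\speh_s(\tau_w)$ for all $w\in\spl$,
and such that $\speh_s(\tau)$ has at each $\sigma\in\Phi$ the infinitesimal
character of $\xi_\sigma$.
\item \textup{(\cite[Corollary VI.2.7]{HT})} If $s=1$, then
$d^i_\xi(\Pi_\oo)=0$ for $i\neq d-1$.
\end{enumerate}
\end{prop}

Here $\speh_s(\tau)$ is the Langlands quotient of
$\tau|\det|^{(s-1)/2}\times\cdots\times\tau|\det|^{(1-s)/2}$. The
representation $\tau_v$ is generic, say
$\tau_v=\st_{t_1}(\pi_1)\times\cdots\times\st_{t_u}(\pi_u)$, and then
\begin{equation}\label{eq-shape}
\Pi_v\simeq\speh_s(\st_{t_1}(\pi_1))\times\cdots\times
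\speh_s(\st_{t_u}(\pi_u)).
\end{equation}
We write $s(\Pi)=s$, and $\omega(\Pi)$ for the type of $\tau_v$. Both are
determined by $\Pi_v$, whose Zelevinsky segments all have length $s$ and are
centered at the cuspidal support of $\tau_v$.

\begin{lemma}\label{lem-b}
Let $b(\xi)$ be the greatest common divisor, over all $\sigma$, of the
multiplicities of the entries of $a_\sigma$. Then $s(\Pi)$ divides $b(\xi)$ for
every $\xi$-cohomological $\Pi$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-bc}(i), the set of the $d$ distinct numbers
$a_{\sigma,j}-j$ is a disjoint union of runs of $s$ consecutive integers. The
lengths of its maximal runs are the multiplicities of the entries of
$a_\sigma$.
\end{proof}

Note that $b(\xi)$ divides $d$, with equality exactly when $\xi$ is a
character.

\section{Euler characteristics of the integral cohomology}

As in \cite{B}, two weights $\xi,\xi'$ are \emph{congruent} if they have
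$G(\Zm_l)$-stable $\OC_L$-lattices whose reductions modulo $\varpi_L$ are
isomorphic $G(\Zm_l)$-modules.

\begin{thm}\label{thm-signed}
If $\xi$ and $\xi'$ are congruent, then for every type $\omega$
\[
\sum_{\Pi\in\AC_\xi}\mu(\Pi)\,\chi_\xi(\Pi_\oo)\,n_\omega(\Pi_v)=
\sum_{\Pi'\in\AC_{\xi'}}\mu(\Pi')\,\chi_{\xi'}(\Pi'_\oo)\,n_\omega(\Pi'_v),
\]
and both sums have finitely many nonzero terms.
\end{thm}

\begin{proof}
By Lemma \ref{lem-theta} we may replace $n_\omega$ by $\langle\kappa,-\rangle$,
with $\kappa$ an irreducible representation of some $\KC/\KC(n)$. Enlarge $L$
so that $e_\kappa$ has coefficients in $\OC_L$. On the compact manifold
\[
X=G(\Qm)\backslash G(\Am)/U_\oo I^v\KC(n),
\]
the dual of the lattice of $\xi$ defines a local system $V$ of free
$\OC_L$-modules. The modules $M^i=e_\kappa H^i(X,V)_\mf$ are finitely generated
over $\OC_L$. Matsushima's formula \cite[Chapter VII]{BW} gives
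\begin{equation}\label{eq-mats}
\sum_i(-1)^{d-1-i}\rk M^i=\dim\kappa\sum_{\Pi\in\AC_\xi}
\mu(\Pi)\,\chi_\xi(\Pi_\oo)\,\langle\kappa,\Pi_v\rangle,
\end{equation}
with finitely many nonzero terms. Localization and $e_\kappa$ are exact, so
multiplication by $\varpi_L$ on $V$ yields exact sequences
\[
0\to M^i/\varpi_L\to e_\kappa H^i(X,V/\varpi_L)_\mf\to M^{i+1}[\varpi_L]\to0.
\]
For $M$ finitely generated, $\dim M/\varpi_L-\dim M[\varpi_L]=\rk M$. The left
side of \eqref{eq-mats} is therefore
\[
\sum_i(-1)^{d-1-i}\dim_{\Fm_L}e_\kappa H^i(X,V/\varpi_L)_\mf .
\]
The group $H^i(X,V/\varpi_L)$, with its actions of $\Tm^S$ and $\KC$, depends
only on the reduction of the lattice as an $I_l$-module. So this number is the
same for $\xi$ and $\xi'$.
\end{proof}

\section{Automorphic congruences}\label{sec-cong}

Let $\pi_v$ be an irreducible cuspidal representation of $GL_g(F_v)$.

\begin{nota}
Let $\AC_{\xi,\pi_v}(r,s)$ be the set of $\Pi\in\AC_\xi$ such that $s(\Pi)=s$
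and $\st_t(\pi_v)$ occurs in $\omega(\Pi)$, where $r=s+t-1$. In other words
$\Pi_v$ has a factor $\speh_s(\st_t(\pi_v))$, where $\pi_v$ is taken up to
unramified twist as in \cite[Proposition 4.5]{B}.
\end{nota}

That proposition also introduces a representation $R_{\pi_v}(r,i)(\Pi_v)$ of
$GL_{d-rg}(F_v)$. It is a sum over those $k$ in \eqref{eq-shape} for which
$\pi_k$ is an unramified twist of $\pi_v$. The $k$th term is obtained by
replacing the $k$th factor by a representation, possibly zero, which is
extracted from its Jacquet module by a rule depending only on $(s,t_k,r,i)$ and
commuting with unramified twists. Reduction modulo $l$, denoted $r_l$,
preserves the dimension of $\KC(n)$-invariants. Hence:
\begin{itemize}
\item[$(*)$] for fixed $r,i,n$, the number
$\dim r_l\bigl(R_{\pi_v}(r,i)(\Pi_v)\bigr)^{\KC(n)}$ depends only on $s(\Pi)$,
on $\omega(\Pi)$, and on $\pi_v$ up to unramified twist.
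\end{itemize}
Put\footnote{The formula in \cite{B} is printed with $R_{\pi_v}(r,r)$, which
vanishes by \cite[Definition 4.6]{B} since $r\geq s$. The proof there uses
$i=0$, and we follow it. Theorem \ref{thm-main} holds for every $i$, and the
existence statement in (B) does not involve $R_{\pi_v}$. Identities without
localization are obtained by summing over $\mf$.}
\[
N_{\xi,\pi_v}(r,s,n)=\sum_{\Pi\in\AC_{\xi,\pi_v}(r,s)}\mu(\Pi)\,
d_\xi(\Pi_\oo)\,\dim r_l\bigl(R_{\pi_v}(r,0)(\Pi_v)\bigr)^{\KC(n)}.
\]

\begin{assertion}[{\cite[Theorem 7.2]{B} and its qualitative form}]
Let $\xi,\xi'$ be congruent, and let $\pi_v,\pi'_v$ have isomorphic
supercuspidal reductions. Then
$N_{\xi,\pi_v}(r,s,n)=N_{\xi',\pi'_v}(r,s,n)$ for all $r,s,n$. Moreover, if
$\AC_{\xi,\pi_v}(r,s)$ is nonempty, then so is $\AC_{\xi',\pi'_v}(r,s)$.
\end{assertion}

We compare the finer numbers
\[
C_\xi(s,\omega)=\sum_{\Pi\in\AC_\xi,\ s(\Pi)=s,\ \omega(\Pi)=\omega}
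\mu(\Pi)\,d_\xi(\Pi_\oo).
\]
These sums are finite: the $\Pi_v$ involved have the same restriction to $\KC$,
so they have invariants under a common $\KC(n)$.

\begin{thm}\label{thm-main}
Let $\xi,\xi'$ be congruent weights, and assume one of the following.
\begin{enumerate}[(i)]
\item $s(\Pi)=1$ for all $\Pi\in\AC_\xi\cup\AC_{\xi'}$.
\item $\xi'=\xi\otimes\eta$ for an algebraic character $\eta$ whose reduction
is trivial on $I_l$.
\item $d$ is prime.
\item $G(\Zm_l)$ is hyperspecial, and both weights are $l$-restricted, that is,
$a_{\sigma,j}-a_{\sigma,j+1}<l$ for all $\sigma,j$.
\end{enumerate}
Then $C_\xi(s,\omega)=C_{\xi'}(s,\omega)$ for all $s$ and $\omega$, and
Assertion (B) holds.
\end{thm}

By Lemma \ref{lem-b}, condition (i) holds for every $\mf$ if
$b(\xi)=b(\xi')=1$. By Proposition \ref{prop-bc}(i), it holds for all weights
if, at some $w\in\spl$ outside $S$, no two Satake parameters of $\mf$ have
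ratio $q_w$. Condition (iv) covers the $l$-small weights of \cite{B} when
$G(\Zm_l)$ is hyperspecial.

\begin{proof}
By Lemma \ref{lem-cusp}, $\pi'_v$ is an unramified twist of $\pi_v$. By $(*)$,
the two sides of (B) are thus linear combinations, with the same coefficients,
of the $C_\xi(s,\omega)$ and of the $C_{\xi'}(s,\omega)$. Also
$\AC_{\xi,\pi_v}(r,s)$ is nonempty exactly when $C_\xi(s,\omega)>0$ for some
$\omega$ containing $\st_{r-s+1}(\pi_v)$. So it suffices to prove
$C_\xi=C_{\xi'}$.

(i) Both sides vanish for $s>1$. Every $\Pi_v$ is generic, and
$\chi_\xi(\Pi_\oo)=d_\xi(\Pi_\oo)$ by Proposition \ref{prop-bc}(ii). So
Theorem \ref{thm-signed} reads $C_\xi(1,\omega)=C_{\xi'}(1,\omega)$.

(ii) We twist by an automorphic character. The character $\eta$ factors through
the map $\nu$, given by the similitude factor and the reduced norm, from $G$ to
the torus $T=\{(\lambda,x):xx^c=\lambda^d\}$. Let $J=\nu(I^v\KC)$, and let
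$U\subset\overline\Zm_l^\times$ be the group of units with trivial reduction.
It is divisible and its torsion is $l$-primary.

An element $(\lambda,x)$ of $T(\Qm)\cap J$ has $\lambda=\pm1$, and $x$ is a
unit with $xx^c=1$, hence a root of unity in $F$. Its order is prime to $l$,
because $q\not\equiv1\bmod l$ forces $l\neq2$ and $\mu_l\not\subset F$. The
character $J\to U$, $j\mapsto\eta(j_l)$, is thus trivial on $T(\Qm)\cap J$, and
it extends to a homomorphism $\psi:T(\Am^\oo)/T(\Qm)\to U$. The character
\[
g\longmapsto\psi(\nu(g^\oo))\,\eta(g_l)^{-1}\,\eta(g_\oo)
\]
of $G(\Am)$ is trivial on $G(\Qm)$ and on $I^v\KC$, equals $\eta$ at infinity,
and takes values in $U$ at the primes other than $l$. Twisting by it is a
bijection $\AC_\xi\to\AC_{\xi'}$ which preserves $\mu$, $s$, $\omega$ and
carries $d_\xi$ to $d_{\xi'}$.

(iii) Congruent weights have the same dimension. If it is $1$, then (ii)
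applies. Otherwise $b(\xi)$ and $b(\xi')$ are proper divisors of $d$, and (i)
applies.

(iv) We reduce to (ii). Write $L(\lambda)$ for the simple module of highest
weight $\lambda$ of $G_{\overline\Fm_l}$, and $h(\lambda)$ for the pairing of
$\lambda$ with the sum of the positive coroots. By \cite[Lemma 9.2.4]{GHS}, the
simple $G(\Fm_l)$-modules are the $L(\lambda)$ with $\lambda$ restricted, and
two of them are isomorphic only if their highest weights differ by a character
of $G$ trivial on $G(\Fm_l)$. So $h$ is defined on these modules.

For any dominant $\lambda$, the $G(\Fm_l)$-constituents of $L(\lambda)$ have
$h\leq h(\lambda)$. Indeed, if $\lambda$ is not restricted, write
$\lambda=\lambda_0+l\lambda_1$ with $\lambda_0$ restricted, $\lambda_1$
dominant and $h(\lambda_1)>0$. By Steinberg's theorem \cite[II.3.17]{J},
$L(\lambda)\simeq L(\lambda_0)\otimes L(\lambda_1^*)$ on $G(\Fm_l)$, where
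$\lambda_1^*$ is a Galois conjugate of $\lambda_1$. As
$h(\lambda_0+\lambda_1^*)<h(\lambda)$, induction on $h$ applies. It follows
that if $\xi$ has restricted highest weight $\lambda$, then $L(\lambda)$ is the
only constituent of its reduction with maximal $h$. The highest weights of
$\xi$ and $\xi'$ therefore differ by a character trivial on $G(\Fm_l)$.
\end{proof}

\section{A counterexample to Theorem 7.2 of \cite{B}}

In view of Lemma \ref{lem-b}, we look for congruent weights with $b(\xi)=2$ and
$b(\xi')=1$. For a root of unity $x$ of order dividing $2400=7^4-1$, put
$\gamma_x=\diag(x,x^7,x^{49},x^{343})$.

\begin{lemma}\label{lem-weights}
There are irreducible algebraic representations $W_k,W'_k$ of $GL_4$, for
$1\leq k\leq1254$, such that
\begin{itemize}
\item $W_k$ has a highest weight $(\alpha_k,\alpha_k,\beta_k,\beta_k)$, and
$\sum_k(\alpha_k+\beta_k)=0$;
\item $W'_1$ has highest weight $(27,21,6,0)$;
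\item every $\gamma_x$ has the same trace on $\bigotimes_k W_k$ and on
$\bigotimes_k W'_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a>b\geq1$, let $V_{a,b}$ have highest weight $(a+b,a,b,0)-(3,2,1,0)$. For
$b=1$ this weight has the form $(\alpha,\alpha,\beta,\beta)$. Put
$f_{a,b}(x)=|\tr(\gamma_x\mid V_{a,b})|$.

If $x^6=1$, then $\gamma_x$ is scalar and
\begin{equation}\label{eq-dim}
f_{a,b}(x)=\dim V_{a,b}=a^2b^2(a^2-b^2)/12 .
\end{equation}
If $x^{48}=1\neq x^6$, then $\gamma_x=x\diag(1,z,1,z)$, where $z=x^6\neq1$ and
$z^8=1$. By the limiting form of Weyl's formula, the trace of $\diag(1,z,1,z)$
is $\Delta_{a,b}/\Delta_{2,1}$, where $\Delta_{a,b}$ is the determinant with
columns $(1,m,z^m,mz^m)$ for $m=a+b,a,b,0$. Expansion along the last two rows
gives
\[
\Delta_{a,b}=\pm z^{a+b}\bigl(a^2|1-z^b|^2-b^2|1-z^a|^2\bigr),\qquad
|\Delta_{2,1}|=|1-z|^4 .
\]
So for $b\equiv\pm1\bmod8$,
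\begin{equation}\label{eq-22}
|1-z|^2f_{a,b}(x)=
\begin{cases}a^2&\text{if }a\equiv0\bmod 8,\\
a^2-b^2&\text{if }a\equiv\pm1\bmod 8.\end{cases}
\end{equation}
Put $u_j=j^2/(j^2-1)$, and note that $161=23\cdot7$ and
$161^2-1=54\,(23^2-7^2)$. By \eqref{eq-dim} and \eqref{eq-22}, the following
identities of positive functions hold on the set where $x^{48}=1$:
\begin{equation}\label{eq-rel}
f_{161,1}=54\,f_{23,7},\qquad
f_{2j,1}^2=u_j\,f_{2j-1,1}\,f_{2j+1,1}\quad\text{for }4\mid j .
\end{equation}
We remove the constants with the help of the table
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
j&4&8&12&20&28&56&64&144\\ \hline
j^2-1&3{\cdot}5&3^2{\cdot}7&11{\cdot}13&3{\cdot}7{\cdot}19&3^3{\cdot}29&
3{\cdot}5{\cdot}11{\cdot}19&3^2{\cdot}5{\cdot}7{\cdot}13&
5{\cdot}11{\cdot}13{\cdot}29\\
e_j&127&-36&40&29&11&-29&-29&-11
\end{array}
\]
Its factorizations show that
\[
\frac{u_4^4\,u_{12}\,u_{20}}{u_8^2\,u_{56}\,u_{64}}=\frac{3^4}{2^6},\qquad
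\frac{u_4\,u_8^2\,u_{12}\,u_{28}}{u_{144}}=\frac{2^{16}}{3^{10}} .
\]
The $29$th power of the first equality times the $11$th power of the second is
$\prod_j u_j^{e_j}=2^23^6=54^2$. With \eqref{eq-rel} we get, for $x^{48}=1$,
\[
f_{161,1}^2\prod_j(f_{2j-1,1}\,f_{2j+1,1})^{e_j}
=f_{23,7}^2\prod_j f_{2j,1}^{2e_j}.
\]
After moving the negative powers across, each side is a product of
$2+2\sum_j|e_j|=626$ functions $f_{a,b}$, and all those on the left have $b=1$.

Multiply both sides by $f_{2400,1}$. If $x^{48}\neq1$, this function vanishes
at $x$: the eigenvalues of $\gamma_x$ are distinct, and in Weyl's numerator the
columns with exponents $2400$ and $0$ agree. The identity now holds for all
$x$. Take for the $W_k$ the $627$ representations on the left together with
their duals, and define the $W'_k$ in the same way from the right. The two
traces are the squares of the two sides of the identity.
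\end{proof}

We next use two theorems of \cite{HT}.
\begin{itemize}
\item \emph{Jacquet--Langlands transfer} \cite[Theorem VI.1.1]{HT}. A discrete
automorphic representation of $GL_d(\Am_F)$ which, at each place where $B$
ramifies, has the form $\st_t(\pi)$ or $\speh_t(\pi)$ with $\pi$ cuspidal,
comes from a unique automorphic representation $\widetilde\Pi$ of
$(B^{op}\otimes\Am)^\times$.
\item \emph{Descent} \cite[Theorem VI.2.9]{HT}. Let $\widetilde\Pi$ be a
conjugate self-dual automorphic representation of $(B^{op}\otimes\Am)^\times$,
cohomological for the base change of $\xi$. Suppose $\xi$ is trivial on
$E_\oo^\times$. Let $\psi$ be a character of $\Am_E^\times/E^\times$ with
$\psi_\oo=1$, such that $\Am_E^\times$ acts on $\widetilde\Pi$ by
$\psi^c/\psi$. Then $(\psi,\widetilde\Pi)$ is the base change of a
$\xi$-cohomological automorphic representation of $G(\Am)$, compatibly with the
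local components at all primes split in $E$.
\end{itemize}

\begin{lemma}\label{lem-exist}
Let $d=4$ and suppose $B$ is split above $p$. Let $\xi$ have $a_0=0$ and
$a_\sigma=(\alpha_\sigma,\alpha_\sigma,\beta_\sigma,\beta_\sigma)$ with
$\sum_\sigma(\alpha_\sigma+\beta_\sigma)=0$. Then for every sufficiently small
$I^v$ there are $\mf$ and $\Pi\in\AC_\xi$ such that
$\Pi_v\simeq\speh_2(\chi_1)\times\speh_2(\chi_2)$, where $\chi_1,\chi_2$ are
unramified $l$-integral characters.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of places of $F^+$ above which $B$ ramifies. It is
nonempty, and its places split in $F$. Choose a totally real quadratic
extension $M^+/F^+$ which is inert at $\Sigma$ and split above $p$. Put
$M=M^+E$, and let $T_1$ be the norm one torus of $M/M^+$. The product of the
maximal compact subgroups of $T_1$ at the places above $\oo$, $p$ and $\Sigma$
is compact and injects into $T_1(\Am_{M^+})/T_1(M^+)$. Each of its characters
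therefore extends to this quotient. Composing with $z\mapsto z/z^c$, we obtain
a Hecke character $\varphi$ of $M$ with $\varphi^c=\varphi^{-1}$ such that
\begin{itemize}
\item $\varphi$ is unramified above $p$;
\item at each place above $\Sigma$, it is not invariant under
$\mathrm{Gal}(M/F)$;
\item at the two embeddings above $\sigma\in\Phi$, it is
$(z/\bar z)^{\alpha_\sigma+1}$ and $(z/\bar z)^{\beta_\sigma-1}$.
\end{itemize}
Its automorphic induction $\tau$ to $GL_2(\Am_F)$ \cite[\S 12]{JL} is conjugate
self-dual and cuspidal, with cuspidal components above $\Sigma$. So
$\speh_2(\tau)$ comes from a conjugate self-dual $\widetilde\Pi$.

At $\sigma$, the representation $\widetilde\Pi$ is unitarily induced from the
character
$(\det/\overline{\det})^{\alpha_\sigma+1}\otimes
(\det/\overline{\det})^{\beta_\sigma-1}$ of $GL_2(\Cm)^2$. Its infinitesimal
character is
$(\alpha_\sigma+\frac32,\alpha_\sigma+\frac12,\beta_\sigma-\frac12,
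\beta_\sigma-\frac32)$, and it is cohomological for
$\xi_\sigma\otimes\overline{\xi_\sigma^\vee}$ by the formula for induced
representations \cite[III.3.3]{BW}.

Let $\zeta$ be the restriction to $\Am_E^\times$ of the central character of
$\tau$, and put $\psi=\zeta^{-1}$. Then $\psi^c/\psi=\zeta^2$ gives the action
of $\Am_E^\times$ on $\widetilde\Pi$. Moreover $\psi$ is unramified above $p$,
and both $\psi$ and $\xi$ are trivial on $E_\oo^\times$ because
$\sum(\alpha_\sigma+\beta_\sigma)=0$. Descent gives a $\xi$-cohomological
$\Pi$, unramified at $p$, with $\Pi_v\simeq\speh_2(\chi_1\times\chi_2)$. The
$\chi_i$ are the components above $v$ of the algebraic Hecke character
$\varphi$, so they are $l$-integral. Take any $I^v$ fixing a nonzero vector of
$\Pi^{\oo,v}$, and let $\mf$ be the ideal defined by $\Pi$.
\end{proof}

\begin{thm}\label{thm-counter}
For $d=4$ and $l=7$ there are $G$, $v$, $I^v$, $\mf$, congruent weights
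$\xi,\xi'$ and a character $\pi_v=\pi'_v$, satisfying all the hypotheses of
Assertion (B), such that $N_{\xi,\pi_v}(2,2,n)>0$ for all $n$, while every
$\xi'$-cohomological automorphic representation is generic at $v$. In
particular $\AC_{\xi',\pi'_v}(2,2)$ is empty, and both parts of (B) fail, with
or without localization at $\mf$.
\end{thm}

\begin{proof}
\emph{The group.} Take $E=\Qm(\sqrt{-3})$, in which $7$ and $p=19$ split. By
weak approximation there is a monic rational polynomial of degree $1254$ which
is Eisenstein at $7$ and splits over $\Rm$ and over $\Qm_{19}$. Let $F^+$ be
the field it defines. Let $B$ have invariants $\pm1/4$ at the two places of $F$
above $7$, and be split elsewhere. For even $d$, the group $G$ exists when the
number of places of $F^+$ above which $B$ ramifies is congruent to
$1+d[F^+:\Qm]/2$ modulo $2$ \cite[\S I.7]{HT}. Here both numbers are odd. Take
$v$ above $19$. Then $q=19$ has order $6>4$ modulo $7$, so $l$ is banal.

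\emph{The weights.} Let $\xi=\boxtimes_k W_k$ and $\xi'=\boxtimes_k W'_k$ be
given by Lemma \ref{lem-weights}, with $a_0=0$. We have
$G(\Zm_7)=\Zm_7^\times\times\OC_D^\times$, where $D$ is a division algebra of
degree $4$ over a totally ramified extension of $\Qm_7$. The factor
$\Zm_7^\times$ acts trivially. The group $\OC_D^\times$ is the semidirect
product of a normal pro-$7$ subgroup and of $\mu_{2400}$. The reduced
characteristic polynomial of $x\in\mu_{2400}$ is $\prod_{i=0}^3(X-x^{7^i})$,
which lies in $\Qm_7[X]$. So $x$ is conjugate to $\gamma_x$ in every factor
$GL_4$, and $\xi,\xi'$ have isomorphic restrictions to $\mu_{2400}$. A normal
pro-$7$ subgroup acts trivially on simple modules in characteristic $7$. The
reductions of $\xi$ and $\xi'$ therefore have the same constituents, with
multiplicities, and for $L$ large these are characters.

A classical rescaling makes both reductions semisimple. Choose a basis of a
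stable lattice, of rank $m$, in which the reduction is upper triangular.
Enlarge $L$ and multiply the $j$th basis vector by $\varpi_L^{j/m}$, where
$\varpi_L$ is the old uniformizer. The $(i,j)$ matrix entry is multiplied by
$\varpi_L^{(j-i)/m}$. The entries with $i>j$ were divisible by $\varpi_L$, so
all off-diagonal entries now have positive valuation. The new lattice is stable
and its reduction is diagonal. Hence $\xi$ and $\xi'$ are congruent.

\emph{The two sides.} Take $I^v$, $\mf$ and $\Pi$ from Lemma \ref{lem-exist},
and put $\pi_v=\pi'_v=\chi_1$. Then $\Pi\in\AC_{\xi,\pi_v}(2,2)$. The term
$k=1$ of $R_{\pi_v}(2,0)(\Pi_v)$ is obtained by deleting the factor
$\speh_2(\chi_1)$. It is an unramified character of $GL_2(F_v)$, so
$N_{\xi,\pi_v}(2,2,n)>0$. On the other side $W'_1$ is regular, so $b(\xi')=1$.
By Lemma \ref{lem-b}, $s(\Pi')=1$ for every $\xi'$-cohomological $\Pi'$.
\end{proof}

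\begin{rem}
The large field serves only to make the reductions isomorphic on all of
$G(\Zm_l)$. If one asks only that the two local systems modulo $l$ be
isomorphic, which is all that the argument of \cite{B} uses, there is a small
example with $F^+=\Qm$ and $G$ split at $l$. The weights $(1,1,-1,-1)$ and
$(3,0,0,0)$ both have dimension $20$, and a small enough $I_l$ acts trivially
on their reductions. Lemma \ref{lem-exist} applies to the first, and $b=1$ for
the second. Boyer uses small level at $l$ to produce torsion classes in
\cite{B17}.

The step of \cite{B} which seems to us to be at fault is Lemma 6.2. It
separates torsion classes from free ones by Frobenius eigenvalues of the form
$\xi_k(1)q^{i/2}$, but modulo $l$ such a product does not determine $i$.
\end{rem}

\begin{rem}
In Theorem \ref{thm-counter} the group $G$ is ramified at $l$, as \cite{B}
allows. We do not know whether (B) can fail, outside the cases of
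Theorem \ref{thm-main}, when $G(\Zm_l)$ is hyperspecial and the reductions are
isomorphic on all of $G(\Zm_l)$. We make no claim for non banal $l$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BW} A.~Borel, N.~Wallach.
\emph{Continuous cohomology, discrete subgroups, and representations of
reductive groups}. Second edition, Amer. Math. Soc., 2000.

\bibitem{B} P.~Boyer.
Automorphic congruences between torsion cohomological classes.
arXiv:2201.06048.

\bibitem{B10} P.~Boyer.
Cohomologie des syst\`emes locaux de Harris-Taylor et applications.
\emph{Compositio Math.} 146 (2010), 367--403.

\bibitem{B15} P.~Boyer.
Congruences automorphes et torsion dans la cohomologie d'un syst\`eme local
d'Harris-Taylor. \emph{Ann. Inst. Fourier} 65 (2015), 1669--1710.

\bibitem{B17} P.~Boyer.
Torsion classes in the cohomology of KHT Shimura varieties. arXiv:1712.06824.

\bibitem{B23} P.~Boyer.
La cohomologie des espaces de Lubin-Tate est libre.
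\emph{Duke Math. J.} 172 (2023), 1531--1622.

\bibitem{Cl} L.~Clozel.
On the cohomology of Kottwitz's arithmetic varieties.
\emph{Duke Math. J.} 72 (1993), 757--795.

\bibitem{GHS} T.~Gee, F.~Herzig, D.~Savitt.
General Serre weight conjectures.
\emph{J. Eur. Math. Soc.} 20 (2018), 2859--2949.

\bibitem{HT} M.~Harris, R.~Taylor.
\emph{The geometry and cohomology of some simple Shimura varieties}.
Ann. of Math. Studies 151, Princeton University Press, 2001.

\bibitem{JL} H.~Jacquet, R.~P.~Langlands.
\emph{Automorphic forms on $GL(2)$}. Lecture Notes in Math. 114, Springer, 1970.

\bibitem{J} J.~C.~Jantzen.
\emph{Representations of algebraic groups}. Second edition, Amer. Math. Soc.,
2003.

\bibitem{MW} C.~M{\oe}glin, J.-L.~Waldspurger.
Le spectre r\'esiduel de $GL(n)$.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989), 605--674.

\bibitem{SZ} P.~Schneider, E.-W.~Zink.
$K$-types for the tempered components of a $p$-adic general linear group.
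\emph{J. reine angew. Math.} 517 (1999), 161--208.

\bibitem{Sh} J.~Shotton.
The Breuil--M\'ezard conjecture when $l\neq p$.
\emph{Duke Math. J.} 167 (2018), 603--678.

\bibitem{Z} A.~V.~Zelevinsky.
Induced representations of reductive $p$-adic groups II.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 165--210.

\end{thebibliography}
\end{document}
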